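\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\LaD{\Delta_D^\Omega}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
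\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\title{Schatten--von Neumann classes and the inverse spectral problem
for boundary conditions of the Laplacian on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which discrete spectra can be given to the Laplacian on a bounded
open set $\Omega\subset\RR^n$, $n\ge2$, by the choice of a linear, possibly
non-local, boundary condition. Every discrete subset of $\CC$ occurs, with any
finite algebraic multiplicities. In particular, there are well-posed boundary
value problems for the Laplacian with empty spectrum. The critical
Schatten--von Neumann order of the resolvent difference with the Dirichlet
Laplacian is $n/2$. For
\[
  p>\frac n2
\]
the spectra compatible with a resolvent difference in $\cS_p$ are exactly the
sequences with $\sum(1+|\lambda_j|)^{-p}<\infty$, whereas for $p\le n/2$ Weyl's
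law is forced. We also prove that every self-adjoint operator in a separable
Hilbert space whose spectrum contains $[0,\infty)$ is unitarily equivalent to
the Laplacian on $\Omega$ with a self-adjoint boundary condition.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

A change of boundary condition is usually regarded as a small perturbation of
an elliptic operator, and its size is measured by the Schatten--von Neumann
class of the resolvent difference. For a bounded smooth domain
$\Omega\subset\RR^n$, M.\,Sh.~Birman \cite{Bi} showed that the resolvents of
the Dirichlet Laplacian $-\LaD$ and the Neumann Laplacian differ by an operator
in $\cS_p$ for all $p>\frac{n-1}2$. J.~Behrndt, M.~Langer, I.~Lobanov,
V.~Lotoreichik and I.\,Yu.~Popov \cite{BLLLP} proved the same with the Neumann
condition replaced by a self-adjoint, maximal dissipative or maximal
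accumulative generalized Robin condition
\begin{equation}\label{eq:robin}
  \Theta\,\frac{\partial f}{\partial\nu}\Big|_{\partial\Omega}
  =f\big|_{\partial\Omega},\qquad 0\notin\sigma_{\rm ess}(\Theta),
\end{equation}
and they obtained $p>\frac{n-1}3$ for two conditions of this type. Refinements
can be found in \cite{BLL,Gr11,Ro24}. These thresholds are smaller than the
order $\frac n2$ of the Dirichlet resolvent itself, so such boundary conditions
are invisible in the leading term of the eigenvalue asymptotics.

The general theory of M.\,I.~Vishik \cite{Vi} and G.~Grubb \cite{Gr68} admits
many more boundary conditions than \eqref{eq:robin}. They correspond to the
\emph{realizations} of the Laplacian, that is, to the closed operators between
the minimal and the maximal operator. How far the spectrum can be changed
within this class has been studied in two directions. First, in dimension one
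the Cauchy problem is a realization with empty spectrum, but in higher
dimensions it is ill posed by Hadamard's example. Whether the Laplacian has a
\emph{Volterra realization}, one with compact inverse and no eigenvalues, is
stated as an open question by B.\,N.~Biyarov \cite{Biy}, who excludes such
realizations in a wide class. Secondly, the inverse spectral theory of
self-adjoint extensions prescribes spectral properties inside gaps of the
minimal operator; see S.~Albeverio, J.\,F.~Brasche and H.~Neidhardt \cite{ABN}
and also \cite{ABMN,Br}. Realizations with prescribed essential spectrum are
constructed by J.~Behrndt and A.~Khrabustovskyi in \cite{BK}. We know of no
earlier Volterra realization in dimension $n\ge2$, and of no earlier result
that prescribes a self-adjoint realization up to unitary equivalence on the
whole real line.

In this paper we solve the inverse spectral problem for realizations with
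compact resolvent and find the Schatten--von Neumann order at which the
boundary condition gains control of the spectrum. Let $\Omega\subset\RR^n$,
$n\ge2$, be any non-empty bounded open set. By Theorem~\ref{thm:main}, every
sequence $(\lambda_j)$ in $\CC$ without finite accumulation points, including
finite sequences and the empty one, is the eigenvalue sequence of a realization
$L$ with compact resolvent. For $p>\frac n2$ one can achieve
\begin{equation}\label{eq:intro1}
  (L-z)^{-1}-(-\LaD-z)^{-1}\in\cS_p
  \quad\text{if and only if}\quad
  \sum_j(1+|\lambda_j|)^{-p}<\infty;
\end{equation}
see Corollary~\ref{cor:classes}. In particular, there is a Volterra realization
with
\begin{equation}\label{eq:intro2}
  s_j\bigl(L^{-1}-(-\LaD)^{-1}\bigr)=O(j^{-2/n}).
\end{equation}
This is optimal, since $o(j^{-2/n})$ in \eqref{eq:intro2} implies Weyl's law.
The latter fact is a consequence of classical operator theory and is proved in
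Theorem~\ref{thm:weyl} for completeness. Finally, Theorem~\ref{thm:sa} states
that a self-adjoint operator $H$ in a separable Hilbert space is unitarily
equivalent to a realization whenever
\begin{equation}\label{eq:intro3}
  [b,\infty)\subset\sigma(H)\quad\text{for some }\,b<\min\sigma(-\LaD).
\end{equation}
For example, a boundary condition can make the Laplacian on $\Omega$ unitarily
equivalent to the Laplacian on $\RR^n$.

To prove Theorem~\ref{thm:main} we first solve the problem in a larger Hilbert
space and then move the additional degrees of freedom into the defect space of
the minimal operator. Each move makes an error. The main point is that this
error can be cancelled \emph{exactly} by a modification of small trace norm.
Several ideas are borrowed. The enlargement is a non-self-adjoint version of
Naimark's extensions with exit. It is built as in pole placement by dynamic
feedback \cite{Vid}, from backward shift models and the linearization of
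operator functions \cite{GKL}. Defect vectors on which the Dirichlet resolvent
is small also underlie the constructions in \cite{ABN}. The category argument
for Theorem~\ref{thm:sa} resembles T.~Eisner's proof that a typical contraction
is unitary \cite{Ei}. We note that our boundary conditions are non-local and
not explicit. We do not classify self-adjoint realizations with discrete
spectrum, and we do not claim that a Volterra realization can be dissipative.

%----------------------------------------------------------------------
\section{Admissible operators}

This section contains the two constructions behind Theorem~\ref{thm:main}: a
Volterra operator in a larger space, and a procedure for returning to
$L^2(\Omega)$ without changing the eigenvalues.

Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a non-empty bounded open set and
$\cH=L^2(\Omega)$. After a translation and a dilation we may assume that
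$\Omega\subset(0,1)^n$. The minimal operator $A$ is the closure of $-\Delta$ on
$C_c^\infty(\Omega)$. Its adjoint is $-\Delta$ on
$\{f\in\cH:\Delta f\in\cH\}$, and its Friedrichs extension is $-\LaD$. A
\emph{realization} is a closed operator $L$ with $A\subset L\subset A^*$.
We fix $a\ge0$ and put
\[
  S=A+a,\qquad T_D=(-\LaD+a)^{-1},\qquad \cN=\ker S^*.
\]
The operator $T_D$ is compact and $\ran S$ is closed. The space $\cN$ is
infinite-dimensional, since it contains the harmonic polynomials if $a=0$ and
the functions $e^{\sqrt a\,\omega\cdot x}$, $|\omega|=1$, if $a>0$.

All Hilbert spaces are separable, and bounded operators in a subspace are
extended by zero. In any Hilbert space containing $\cH$ we write $P$ for the
orthogonal projection onto $\cH$ and $\Pi$ for the one onto $\ran S$, and we
put $\Pi^\perp=I-\Pi$. We denote $s$-numbers by $s_j$ and the trace norm by
$\|\cdot\|_1$. Eigenvalues are always counted with algebraic multiplicities.

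\begin{definition}
A bounded operator $T$ in a Hilbert space $\cK=\cH\oplus\cE$ is called
\emph{admissible} if $TSu=T^*Su=u$ for all $u\in\dom S$. We call $\cE$ the
\emph{exit space}.
\end{definition}

Since $T_D$ is admissible, the definition is equivalent to
\begin{equation}\label{eq:adm}
  T\Pi=T_D\Pi\qquad\text{and}\qquad \Pi T=\Pi T_D .
\end{equation}
Hence admissibility is preserved under norm limits, under the compression
$T\mapsto PTP$, and under orthogonal sums with arbitrary bounded operators.

\begin{lemma}\label{lem:adm}
If $T$ is admissible, then $S^*PT=P$. If in addition $\cE=\{0\}$, then $T$ is
injective and $T^{-1}-a$ is a realization.
\end{lemma}

\begin{proof}
We have $(Tf,Su)=(f,u)$ for $f\in\cK$ and $u\in\dom S$, which is the first
assertion. For $\cE=\{0\}$ it gives $\ker T=\{0\}$ and $T^{-1}\subset S^*$,
while $TSu=u$ gives $S\subset T^{-1}$.
\end{proof}

\begin{remark}
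If $\partial\Omega$ is smooth, the realizations in Lemma~\ref{lem:adm} are
given by boundary conditions of Robin type,
\[
  f|_{\partial\Omega}
  =\Theta\Bigl(\frac{\partial f}{\partial\nu}\Big|_{\partial\Omega}
  -\Lambda f|_{\partial\Omega}\Bigr),
\]
where $\Lambda$ is the Dirichlet-to-Neumann map of $-\Delta+a$ and
$\Theta\colon H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is bounded;
see \cite{Gr68,Vi}. This description will not be needed.
\end{remark}

The first construction gives an admissible operator without non-zero
eigenvalues whose $s$-numbers decay as fast as those of $T_D$.

\begin{proposition}\label{pro:volterra}
There is a compact admissible operator $T_0$ such that, for some $C>0$ and all
$j,k\in\NN$,
\[
  \|T_0^k\|\le\frac{C^k}{(k!)^2}\qquad\text{and}\qquad s_j(T_0)\le Cj^{-2/n}.
\]
\end{proposition}

\begin{proof}
For $m\ge1$ let $S_m=-d^2/dt^2+m^2$ with domain $H^2_0(0,1)$. All constants in
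this proof are independent of $m$.

\emph{Step 1: an entire fundamental solution.}
Let $q$ be the Taylor polynomial at $z=0$ of $(m^2-z)^{-1/2}$ of degree
$M=\lceil4m\rceil$. The $j$th Taylor coefficient of this function lies between
$0$ and $m^{-2j-1}$. With $\kappa^2=m^2-z$ put
\[
  r_z(t)=-\frac{\sinh(\kappa|t|)}{2\kappa}+\frac{q(z)}2\cosh(\kappa t).
\]
This is an entire function of $z$ and a fundamental solution of
$-d^2/dt^2+\kappa^2$. So the operator $R(z)$ in $L^2(0,1)$ with kernel
$r_z(t-t')$ satisfies
\begin{equation}\label{eq:R}
  (S_m^*-z)R(z)=I,\qquad R(z)(S_m-z)\subset I.
\end{equation}
For $|z|\le m^2/2$ we choose $\kappa$ with $m/2\le\Real\kappa\le|\kappa|\le2m$.
Then $|q(z)-\kappa^{-1}|\le2^{-4m}$, and
\[
  r_z(t)=\frac{e^{-\kappa|t|}}{2\kappa}
  +\frac{q(z)-\kappa^{-1}}2\cosh(\kappa t)
\]
shows that $\|R(z)\|\le\|r_z\|_{L^1(-1,1)}\le Cm^{-2}$. For $|z|\ge m^2/2$ we
have $|\kappa|\le\sqrt{3|z|}$ and
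$|q(z)|\le2(2|z|/m^2)^M\le2e^{C\sqrt{|z|}}$, where we used
$\log x\le2\sqrt x$. Thus $\|R(z)\|\le Ce^{C\sqrt{|z|}}$ for all $z$.

Write $I+zR(z)=\sum_{j\ge0}\Psi_jz^j$. Cauchy's estimate on the circle
$|z|=m^2/2$ if $j\le m$, and on $|z|=j^2$ if $j>m$, gives
\begin{equation}\label{eq:Psi}
  \|\Psi_j\|\le C_1^{\,j}(m+j)^{-2j},\qquad j\ge1.
\end{equation}
Moreover $\Psi_0=I$, and \eqref{eq:R} means that
\begin{equation}\label{eq:Psi2}
  S_m^*\Psi_{j+1}=\Psi_j,\qquad \Psi_{j+1}S_m\subset\Psi_j,\qquad j\ge0.
\end{equation}

\emph{Step 2: a shift model.}
Put $\tau_j=2C_1(m+j)^{-2}$, $w_0=1$ and $w_j=(\tau_1\cdots\tau_j)^{-1}$. Let
$\cK_m$ be the space of sequences $f=(f_j)_{j\ge0}$ in $L^2(0,1)$ with
\[
  S_m^*f_{j+1}=f_j\quad(j\ge0),\qquad
  \|f\|^2:=\sum_{j\ge0}w_j^2\|f_j\|^2<\infty.
\]
It is a Hilbert space because $S_m^*$ is closed. Define
\[
  B_mf=(f_{j+1})_{j\ge0},\qquad P_mf=f_0,\qquad J_mu=(\Psi_ju)_{j\ge0}.
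\]
By \eqref{eq:Psi} we have $w_j\|\Psi_j\|\le2^{-j}$. Together with
\eqref{eq:Psi2} this shows that $J_m$ maps $L^2(0,1)$ into $\cK_m$, that
$\|J_m\|\le2$, and that
\begin{equation}\label{eq:model}
  P_mJ_m=I,\qquad B_mJ_mS_m\subset J_m,\qquad S_m^*P_mB_m=P_m.
\end{equation}
Clearly $\|P_m\|\le1$ and
$\|B_m^k\|\le\tau_1\cdots\tau_k\le(2C_1)^k/(k!)^2$.

To estimate the $s$-numbers, let $k\ge0$. Consider those $f\in\cK_m$ for which
$f_1,\dots,f_k$ vanish at $t=0$ and $t=1$, and $f_0$ is orthogonal to
$\sin(\pi lt)$ for $1\le l\le k$. These are $3k$ linear conditions. For $j<k$
the function $f_{j+1}$ is then obtained from $f_j$ by the Dirichlet inverse of
$-d^2/dt^2+m^2$, which preserves the orthogonality. Hence
$\|f_{j+1}\|\le(m^2+\pi^2k^2)^{-1}\|f_j\|$ for $j<k$, and
\[
  \|B_mf\|^2=\sum_{j<k}w_j^2\|f_{j+1}\|^2+\sum_{j>k}\tau_j^2w_j^2\|f_j\|^2
  \le C(m+k)^{-4}\|f\|^2.
\]
Therefore
\begin{equation}\label{eq:sB}
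  s_{3k+1}(B_m)\le C(m+k)^{-2},\qquad k\ge0.
\end{equation}

\emph{Step 3: separation of variables.}
Expansion in sine series in $x_1,\dots,x_{n-1}$ identifies $L^2((0,1)^n)$ with
$\bigoplus_\eta L^2(0,1)$, $\eta\in\NN^{n-1}$. For $u\in C_c^\infty(\Omega)$
the components $u_\eta$ belong to $C_c^\infty(0,1)$, and
$(Su)_\eta=S_{m(\eta)}u_\eta$ with $m(\eta)^2=a+\pi^2|\eta|^2$. Let
$B=\bigoplus_\eta B_{m(\eta)}$ act in $\cK'=\bigoplus_\eta\cK_{m(\eta)}$. Then
$\|B^k\|\le(2C_1)^k/(k!)^2$. By \eqref{eq:sB} the number of $s$-numbers of $B$
above $t$ is at most
\[
  3\,\#\bigl\{(\eta,k):(m(\eta)+k)^2<C/t\bigr\}=O(t^{-n/2}).
\]

Let $J\colon\cH\to\cK'$ be extension by zero followed by
$\bigoplus J_{m(\eta)}$, and let $P'\colon\cK'\to\cH$ be
$\bigoplus P_{m(\eta)}$ followed by restriction to $\Omega$. By
\eqref{eq:model},
\[
  P'J=I,\qquad BJSu=Ju,\qquad (P'Bf,Su)=(P'f,u)
\]
for $f\in\cK'$ and $u\in C_c^\infty(\Omega)$, and hence for $u\in\dom S$. Put
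$\cE=\ker P'$. The map $X\colon\cH\oplus\cE\to\cK'$, $X(u\oplus f)=Ju+f$, is
bounded and bijective, and $P'X=P$. The last display now says that
$T_0=X^{-1}BX$ is admissible. The two estimates for $B$ carry over to $T_0$.
\end{proof}

We shall use $T_0$ also through the entire functions
\[
  \Phi(z)=P(I-zT_0)^{-1}|_{\cH},\qquad G(z)=PT_0(I-zT_0)^{-1}|_{\cH}.
\]
The values of $G$ are compact. Proposition~\ref{pro:volterra},
\eqref{eq:adm} and Lemma~\ref{lem:adm} give
\begin{equation}\label{eq:Phi}
  \|\Phi(z)\|\le Ce^{C\sqrt{|z|}},\qquad
  \Pi(I-zT_D)\Phi(z)=\Pi,\qquad (S^*-z)G(z)=I.
\end{equation}

We turn to the removal of the exit space. The following lemma represents a
small entire function of order $\frac12$ by small trace class operators.

\begin{lemma}\label{lem:chain}
For $d\in\NN$ and $c,\eps>0$ there is $\delta>0$ with the following property.
Let $h$ and $\alpha_j$, $j\ge1$, be linear maps from $\CC^d$ to
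$\cK=\cH\oplus\cE$ such that
\[
  \Pi h=0,\quad \Pi\alpha_j=0,\quad \|h\|\le2,\quad
  \|\alpha_j\|\le\delta c^jj^{-2j}.
\]
Then there are a Hilbert space $\cG$ and operators $B\colon\cG\to\cK$,
$D\colon\cK\to\cG$ and $N\colon\cG\to\cG$, each of trace norm at most $\eps$,
such that $N$ is quasinilpotent, $\Pi B=0$, $D\Pi=0$ and
$BN^{j-1}D=\alpha_jh^*$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Put $\tau_j=\min\{\tau,2cj^{-2}\}$, with $\tau>0$ so small that
$2d\sum_j\tau_j\le\eps$. Since $\tau_j=2cj^{-2}$ for large $j$, there is
$c'>0$ with $\tau_1\cdots\tau_j\ge c'(2c)^jj^{-2j}$ for all $j$. Let
$\cG=\ell^2(\NN;\CC^d)$, let $\iota_j$ be the embedding of the $j$th summand,
and set
\[
  D=\tau_1\iota_1h^*,\qquad
  N=\sum_{j\ge1}\tau_{j+1}\iota_{j+1}\iota_j^*,\qquad
  B=\sum_{j\ge1}\frac{\alpha_j\iota_j^*}{\tau_1\cdots\tau_j}.
\]
The weighted shift $N$ is quasinilpotent because $\tau_j\to0$, and
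$N^{j-1}D=\tau_1\cdots\tau_j\,\iota_jh^*$. We have $\|D\|_1,\|N\|_1\le\eps$ and
$\|B\|_1\le d\delta/c'$. It suffices to take $\delta=c'\eps/d$.
\end{proof}

The next lemma is the central step. It moves almost all of an admissible
operator into $\cH$ and keeps the eigenvalues exactly.

\begin{lemma}\label{lem:exchange}
Let $T$ be a compact admissible operator in $\cK=\cH\oplus\cE$ and let
$\eps>0$. Then there are a unitary operator $U$ in $\cK$ and a compact
admissible operator $T'$ in a space $\cK\oplus\cG$ such that the following
hold.
\begin{enumerate}
\item $T'$ and $T$ have the same non-zero eigenvalues.
\item $\|T'-UTU^*\|_1\le\eps$.
\item $\|T'-PT'P\|\le\eps$ and $\|T'-PTP\|\le\|T-PTP\|+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\cE\ne\{0\}$, and it suffices to prove (ii) and (iii) with
$5\eps$ in place of $\eps$.

\emph{Step 1: an exchange of subspaces.}
Since $T$ is compact, there are $d\in\NN$ and an isometry
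$x\colon\CC^d\to\cE$ such that $\|T-P_0TP_0\|\le\eps$ for $P_0=P+xx^*$. Let
$y\colon\CC^d\to\cN$ be an isometry with $\|Ty\|,\|T^*y\|\le\eps$, and put
\[
  e=\Pi T_Dy,\qquad h=x-y,\qquad U=I-hh^*,\qquad \widehat T=UTU.
\]
Such a $y$ exists, and $\|e\|$ can be made as small as we like, because we can
take the columns of $y$ far out in an orthonormal sequence of $\cN$. We assume
$\|e\|\le1$ and fix $y$ in Step~3.

The operator $U$ is unitary and self-adjoint. It exchanges $x$ with $y$ and is
the identity on the orthogonal complement of their ranges. For $P_1=P_0-yy^*$
we thus have $UP_1U=P$ and $\|T-P_1TP_1\|\le3\eps$. Also
$\|U(PTP)U-PTP\|\le3\eps$, since $\|PTPh\|$ and $\|h^*PTP\|$ are at most $\eps$.
Consequently
\begin{equation}\label{eq:hatT}
  \|\widehat T-P\widehat TP\|\le3\eps,\qquad
  \|\widehat T-PTP\|\le\|T-PTP\|+3\eps.
\end{equation}
The operator $\widehat T$ need not be admissible. From $\Pi h=0$, $T_Dx=0$ and
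\eqref{eq:adm} we get instead
\begin{equation}\label{eq:error}
  \Pi\widehat T=\Pi T_D+eh^*,\qquad \widehat T\Pi=T_D\Pi+he^*.
\end{equation}

\emph{Step 2: cancellation of the error.}
Define an entire function with values in the maps $\CC^d\to\cK$ by
\[
  v(z)=\Phi(z)e+xy^*\Phi(z)e.
\]
By \eqref{eq:Phi} and $\Pi(I-zT_D)x=0$ we have
\begin{equation}\label{eq:v}
  \Pi(I-zT_D)v(z)=e,\qquad h^*v(z)=0.
\end{equation}
The second identity shows that $Y(z)=I+zv(z)h^*$ is invertible for all $z$,
with inverse $I-zv(z)h^*$. Consider the entire function
\begin{equation}\label{eq:F}
  F(z)=Y(\bar z)^*(I-z\widehat T)Y(z).
\end{equation}
Since $\Pi Y(\bar z)^*=\Pi$, equations \eqref{eq:error} and \eqref{eq:v} give
\[
  \Pi F(z)=\bigl(\Pi(I-zT_D)-zeh^*\bigr)\bigl(I+zv(z)h^*\bigr)=\Pi(I-zT_D).
\]
The same computation for $F(\bar z)^*$ gives $F(z)\Pi=(I-zT_D)\Pi$. Multiplying
out \eqref{eq:F} we obtain
\[
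  F(z)=I-z\widehat T-z\sum_{j\ge0}Q_jz^j,\qquad Q_j=\alpha_jh^*+h\beta_j,
\]
where $\alpha_j$ and $\beta_j$ are the Taylor coefficients of
\[
  -(I-z\widehat T)v(z)\qquad\text{and}\qquad
  -v(\bar z)^*(I-z\widehat T)Y(z),
\]
respectively. Comparing coefficients in the identities for $\Pi F$ and $F\Pi$,
we see that $\widehat T+Q_0$ is admissible and that
\begin{equation}\label{eq:Q}
  Q_j=\Pi^\perp Q_j\Pi^\perp=\Pi^\perp\alpha_jh^*+h\beta_j\Pi^\perp,
  \qquad j\ge1.
\end{equation}
The growth bound in \eqref{eq:Phi} and Cauchy's estimate on $|z|=j^2$ yield
\begin{equation}\label{eq:ab}
  \|\alpha_0\|+\|\beta_0\|\le c\|e\|,\qquad
  \|\alpha_j\|+\|\beta_j\|\le\|e\|\,c^jj^{-2j}\quad(j\ge1).
\end{equation}
Here $c$ depends on $\|T\|$ and $\Phi$, but not on $y$.

\emph{Step 3: linearization.}
We choose $y$ with $\|e\|$ small enough to apply Lemma~\ref{lem:chain} to each
of the sequences $(\Pi^\perp\alpha_j)$ and $(\Pi^\perp\beta_j^*)$. We take
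adjoints in the second case and form the orthogonal sum of the two auxiliary
spaces. By \eqref{eq:Q} and \eqref{eq:ab} this gives a space $\cG$ and
operators $B$, $D$, $N$, with $N$ quasinilpotent, such that
\[
  \Pi B=0,\qquad D\Pi=0,\qquad BN^{j-1}D=Q_j\quad(j\ge1)
\]
and $\|Q_0\|_1+\|B\|_1+\|D\|_1+\|N\|_1\le\eps$. The operator
\[
  T'=\begin{pmatrix}\widehat T+Q_0&B\\ D&N\end{pmatrix}
\]
in $\cK\oplus\cG$ is compact and admissible, and
$\|T'-\widehat T\|_1\le\eps$. With \eqref{eq:hatT} this proves (ii) and (iii).

The block $I-zN$ of $I-zT'$ is invertible for every $z$, and its Schur
complement is
\[
  I-z(\widehat T+Q_0)-z^2B(I-zN)^{-1}D=F(z).
\]
In view of \eqref{eq:F}, the function $I-zT'$ therefore arises from
$(I-z\widehat T)\oplus I$ by multiplication on both sides with entire,
everywhere invertible operator functions. This preserves the points of
non-invertibility and their multiplicities \cite{GS}. For a compact operator
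$K$, the multiplicity of $z$ for the function $I-zK$ is the algebraic
multiplicity of the eigenvalue $1/z$. This proves (i).
\end{proof}

\begin{proposition}\label{pro:absorb}
For every compact admissible operator $T_1$ there is a compact admissible
operator $T$ in $\cH$ itself which has the same non-zero eigenvalues and
satisfies
\[
  s_{2j-1}(T)\le s_j(T_1)+\frac1j,\qquad j\in\NN.
\]
\end{proposition}

\begin{proof}
For $k\ge1$ let $T_{k+1}$ be obtained from $T_k$ by Lemma~\ref{lem:exchange}
with $\eps=2^{-k}$. We regard all $T_k$ as operators in the completed union of
their increasing spaces. By part (iii) of the lemma, for $k\ge2$,
\[
  \|T_k-PT_kP\|\le2^{1-k},\qquad \|PT_{k+1}P-PT_kP\|\le3\cdot2^{-k}.
\]
Hence $T_k$ converges in norm to a compact admissible operator $T=PTP$.

Let $\mu\ne0$. Choose a closed disc centred at $\mu$ which contains no other
point of $\sigma(T)\cup\sigma(T_1)\cup\{0\}$. The Riesz projections of $T_k$
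for this disc converge in norm to that of $T$, and by part (i) their rank does
not depend on $k$. So $\mu$ has the same multiplicity, possibly zero, for $T$
and $T_1$.

By part (ii), $T_k$ differs from an operator unitarily equivalent to $T_1$ by
an operator of trace norm at most $1$. Ky Fan's inequality gives
$s_{2j-1}(T_k)\le s_j(T_1)+1/j$, and we let $k\to\infty$.
\end{proof}

%----------------------------------------------------------------------
\section{Schatten--von Neumann classes and prescribed spectra}

For $p>0$ the class $\cS_p$ consists of the compact operators $K$ with
$\sum_js_j(K)^p<\infty$. We write $\cS_{p,\infty}$ and $\cS^0_{p,\infty}$ for
the ideals defined by $s_j(K)=O(j^{-1/p})$ and $s_j(K)=o(j^{-1/p})$,
respectively. Then $\cS_p\subset\cS^0_{p,\infty}\subset\cS_{p,\infty}$. By the
resolvent identity, whether a resolvent difference belongs to one of these
ideals does not depend on the point in the common resolvent set.

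We shall use Weyl's law, which holds for every bounded open set \cite{Ro72}:
the number of eigenvalues of $-\LaD$ below $r$ is asymptotic to
\begin{equation}\label{eq:weyl}
  (2\pi)^{-n}\omega_n|\Omega|\,r^{n/2},\qquad r\to\infty,
\end{equation}
where $\omega_n$ is the volume of the unit ball. In particular,
$T_D\in\cS_{n/2,\infty}$. The next lemma collects known facts. For (i) and (ii)
see \cite[Chapter~II]{GK1}. Item (iii) is Ringrose's theorem \cite{Ri}, and
(iv) is a form of Matsaev's theorem; see \cite[Chapter~III]{GK2}.

\begin{lemma}\label{lem:facts}
Let $K$ be a compact operator.
\begin{enumerate}
\item If $K\in\cS_p$ or $K\in\cS_{p,\infty}$, then the moduli of its
eigenvalues, in non-increasing order, lie in $\ell^p$ or are $O(j^{-1/p})$,
respectively.
\item If $j^{1/p}s_j(K)\to c$ and $K'-K\in\cS^0_{p,\infty}$, then
$j^{1/p}s_j(K')\to c$.
\item $K=N+V$, where $V$ is compact and quasinilpotent and $N$ is normal with
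the same non-zero eigenvalues as $K$. One can take $N=\sum_lP_lKP_l$ with
mutually orthogonal rank one orthogonal projections $P_l$.
\item If $K$ is quasinilpotent, $1<p<\infty$ and
$\Imag K\in\cS^0_{p,\infty}$, then $K\in\cS^0_{p,\infty}$.
\end{enumerate}
\end{lemma}

Our first main result says that the Laplacian with a suitable boundary
condition can have any discrete spectrum.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^n$, $n\ge2$, be a non-empty bounded open set. Let
$(\lambda_j)$ be an empty, finite or infinite sequence in $\CC$, ordered by
non-decreasing modulus, with $|\lambda_j|\to\infty$ if it is infinite. Then
there is a realization $L$ of the Laplacian on $\Omega$ with compact resolvent
whose eigenvalues, repeated according to algebraic multiplicity, are exactly
the $\lambda_j$. Moreover, for $z\in\rho(L)$,
\begin{equation}\label{eq:main}
  s_{4j}\bigl((L-z)^{-1}\bigr)
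  \le C_z\Bigl(j^{-2/n}+\frac1{1+|\lambda_j|}\Bigr),\qquad j\in\NN,
\end{equation}
where the last term is omitted if $j$ exceeds the length of the sequence.
\end{theorem}

\begin{proof}
Choose $a\ge0$ such that $-a$ is different from all $\lambda_j$. Let $T_0$ be
as in Proposition~\ref{pro:volterra}, and let $K$ be the diagonal operator with
entries $(\lambda_j+a)^{-1}$. Then $T_1=T_0\oplus K$ is compact and admissible.
Since $T_0$ is quasinilpotent, the non-zero eigenvalues of $T_1$ are the
numbers $(\lambda_j+a)^{-1}$. Let $T$ be the operator from
Proposition~\ref{pro:absorb}. By Lemma~\ref{lem:adm}, $L=T^{-1}-a$ is a
realization, and it has compact resolvent and the required eigenvalues.
Finally,
\[
  s_{4j}(T)\le s_{2j-1}(T_1)+\frac1j\le s_j(T_0)+s_j(K)+\frac1j.
\]
Since $s_j(K)\le C(1+|\lambda_j|)^{-1}$, $2/n\le1$ and
$(L-z)^{-1}=T(I-(z+a)T)^{-1}$, this gives \eqref{eq:main}.
\end{proof}

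The empty sequence gives an affirmative answer to the question in \cite{Biy}.

\begin{corollary}\label{cor:volterra}
On every non-empty bounded open set in $\RR^n$, $n\ge2$, the Laplacian has a
realization $L$ with $\sigma(L)=\emptyset$ and
$L^{-1}-(-\LaD)^{-1}\in\cS_{n/2,\infty}$.
\end{corollary}

The ideal in this corollary cannot be replaced by $\cS^0_{n/2,\infty}$, as the
next theorem shows. Results of this kind go back to M.\,V.~Keldysh; see
\cite[Chapter~V]{GK1}.

\begin{theorem}\label{thm:weyl}
Let $L$ be a realization such that
\[
  (L-z)^{-1}-(-\LaD-z)^{-1}\in\cS^0_{n/2,\infty}
\]
for some $z\in\rho(L)\cap\rho(-\LaD)$. Then the number of eigenvalues of $L$ of
modulus at most $r$ is asymptotic to \eqref{eq:weyl}.
\end{theorem}

\begin{proof}
The resolvent of $L$ is compact, so we may take $z=-a$ with $a\ge0$. By polar
decomposition, $T=(L+a)^{-1}=T_D+K_1K_2$ with $K_1,K_2\in\cS^0_{n,\infty}$. In
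$\cH^3$ consider
\[
  Z=\begin{pmatrix}0&T_D^{1/2}&K_1\\ T_D^{1/2}&0&0\\ K_2&0&0\end{pmatrix},
\]
and let $Z_0$ be the self-adjoint operator obtained by deleting $K_1$ and
$K_2$. The Schur complement of the lower right $2\times2$ block of
$I-\zeta Z$ is $I-\zeta^2T$. Hence the non-zero eigenvalues of $Z$ are the
numbers $\pm\sqrt\mu$, where $\mu$ runs through those of $T$. The same relation
holds between $Z_0$ and $T_D$.

Write $Z=N+V$ as in Lemma~\ref{lem:facts}\,(iii). We have
$\Imag Z\in\cS^0_{n,\infty}$ and $\Imag N=\sum_lP_l(\Imag Z)P_l$, so
\[
  k\,s_k(\Imag N)\le\sum_{j\le k}s_j(\Imag N)
  \le\sum_{j\le k}s_j(\Imag Z)=o(k^{1-1/n}).
\]
Thus $\Imag V\in\cS^0_{n,\infty}$, and $V\in\cS^0_{n,\infty}$ by
Lemma~\ref{lem:facts}\,(iv). It follows that $N-Z_0\in\cS^0_{n,\infty}$. By
Lemma~\ref{lem:facts}\,(ii), $s_j(N)$ and $s_j(Z_0)$ have the same asymptotics.
These numbers are the moduli of the eigenvalues of $Z$ and $Z_0$, so the
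assertion follows from Weyl's law for $-\LaD$.
\end{proof}

Theorems~\ref{thm:main} and \ref{thm:weyl}, Lemma~\ref{lem:facts}\,(i) and the
inclusion $T_D\in\cS_{n/2,\infty}$ now give the following description.

\begin{corollary}\label{cor:classes}
Let $(\lambda_j)$ be a sequence as in Theorem~\ref{thm:main}. For an ideal
$\mathfrak A$, call the sequence $\mathfrak A$-\emph{attainable} if it is the
eigenvalue sequence of a realization whose resolvent difference with $-\LaD$
belongs to $\mathfrak A$.
\begin{enumerate}
\item For $p>\frac n2$ it is $\cS_p$-attainable if and only if
$\sum_j(1+|\lambda_j|)^{-p}<\infty$.
\item It is $\cS_{n/2,\infty}$-attainable if and only if
$\#\{j:|\lambda_j|\le r\}=O(r^{n/2})$.
\item If it is $\cS_p$-attainable for some $p\le\frac n2$, then
$\#\{j:|\lambda_j|\le r\}$ is asymptotic to \eqref{eq:weyl}.
\end{enumerate}
\end{corollary}

\begin{remark}
The generalized Robin Laplacians of \cite{BLLLP} fall under (iii). By (ii), the
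Dirichlet spectrum of any other bounded open subset of $\RR^n$, whatever its
volume, is $\cS_{n/2,\infty}$-attainable on $\Omega$. The assumption $n\ge2$ is
essential: the exchange in Lemma~\ref{lem:exchange} needs an
infinite-dimensional defect space.
\end{remark}

Our second main result concerns self-adjoint boundary conditions. It prescribes
the operator up to unitary equivalence, including spectral types and
multiplicities.

\begin{theorem}\label{thm:sa}
Let $\Omega\subset\RR^n$, $n\ge2$, be a non-empty bounded open set, and let $H$
be a self-adjoint operator in a separable Hilbert space $\cK$ such that
\[
  [b,\infty)\subset\sigma(H)\quad\text{for some }\,b<\min\sigma(-\LaD).
\]
Then $H$ is unitarily equivalent to a self-adjoint realization of the Laplacian
on $\Omega$.
\end{theorem}

The inequality for $b$ has to be strict. Indeed, if a self-adjoint realization
is bounded below by $\min\sigma(-\LaD)$, then a Dirichlet ground state
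minimizes its quadratic form and is therefore an eigenvector. The theorem has,
for instance, the following consequences.

\begin{corollary}
Let $\Omega$ be as in Theorem~\ref{thm:sa}.
\begin{enumerate}
\item For every $m\ge1$ the Laplacian in $L^2(\RR^m)$ is unitarily equivalent
to a realization on $\Omega$.
\item There are self-adjoint realizations with purely absolutely continuous
spectrum, and with purely singular continuous spectrum.
\item For every sequence $(\mu_j)$ which is dense in $[0,\infty)$ there is an
orthonormal basis $(u_j)$ of $L^2(\Omega)$ with $-\Delta u_j=\mu_ju_j$, where
all $u_j$ lie in the domain of one self-adjoint realization.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
Let $E$ be the spectral measure of $H$. We call a vector or a subspace of $\cK$
\emph{spectrally bounded} if it lies in $\ran E([-r,r])$ for some $r$. A
bounded operator $W\colon\cH\to\cK$ is an \emph{intertwiner} if $WA\subset HW$.
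We need a unitary intertwiner, because then $W^*HW$ is a self-adjoint extension
of $A$.

On $H_0^1(\Omega)$ put $\fs[u]=\|\nabla u\|^2-b\|u\|^2$. This is the square of
an equivalent norm. Let $\cC$ be the set of compact intertwiners $W$ with
spectrally bounded range for which there is $\theta<1$ such that
\begin{equation}\label{eq:class}
  \|W\|\le\theta,\qquad
  \bigl((H-b)Wu,Wu\bigr)\le\theta\,\fs[u],\quad u\in H^1_0(\Omega).
\end{equation}
It contains $0$. Its closure $\overline\cC$ in the weak operator topology is
compact and metrizable. It consists of contractive intertwiners, since the
condition $(WAu,g)=(Wu,Hg)$ for $u\in\dom A$, $g\in\dom H$ is weakly closed.
For $0<\eps<1$, a unit vector $u\in\cH$ and a spectrally bounded unit vector
$g\in\cK$, the sets
\begin{equation}\label{eq:sets}
  \{W\in\overline\cC:\|W^*g\|>1-\eps\},\qquad
  \{W\in\overline\cC:\|Wu\|>1-\eps\}
\end{equation}
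are open. We show that they are dense. Baire's theorem, applied to countable
dense sets of vectors $g$ and $u$ and to a sequence $\eps\to0$, then yields an
intertwiner $W$ for which $W$ and $W^*$ are both isometric.

Fix $W\in\cC$. For each set in \eqref{eq:sets} we shall find compact
intertwiners $X_k\to0$ weakly, with spectrally bounded ranges, such that
$W_k=W+X_k$ satisfies \eqref{eq:class} with $1+o(1)$ in place of $\theta$, and
such that $\liminf\|W_k^*g\|>1-\eps$ or $\liminf\|W_ku\|>1-\eps$, respectively.
Multiplying $W_k$ by suitable scalars tending to $1$ gives elements of $\cC$
which eventually lie in the set and converge weakly to $W$. This proves
density.

\emph{Step 1: elementary intertwiners.}
Let $G$ be as in \eqref{eq:Phi} with $a=0$. For $\mu\in\RR$ and
$\psi\in\ker(A^*-\mu)$ the continuous function
\[
  \psi(\lambda)=\psi+(\lambda-\mu)G(\lambda)\psi
\]
takes values in $\ker(A^*-\lambda)$. Let $f\in\ran E(J)$ for a compact interval
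$J$. Then
\[
  X_{f,\psi}u=\int_J\bigl(u,\psi(\lambda)\bigr)\,dE(\lambda)f
\]
defines a Hilbert--Schmidt intertwiner with range in $\ran E(J)$, and
\begin{equation}\label{eq:elem}
  \|X_{f,\psi}-(\cdot,\psi)f\|
  \le\|f\|\,\max_{\lambda\in J}|\lambda-\mu|\,\|G(\lambda)\psi\|.
\end{equation}

\emph{Step 2: density of the first set.}
Let $D_*=I-WW^*$ and $f=(D_*g,g)^{-1/2}D_*g$. This vector is spectrally
bounded. We have $|(g,f)|^2=(D_*g,g)$, and $(\cdot,f)f\le D_*$ by the
Cauchy--Schwarz inequality. Let $(\psi_k)$ be an orthonormal sequence in
$\ker A^*$ and put $X_k=X_{f,\psi_k}$. Since $G$ is continuous with compact
values, $G(\lambda)\psi_k\to0$ locally uniformly in $\lambda$. So
\eqref{eq:elem} gives $\|X_k-(\cdot,\psi_k)f\|\to0$, and $X_k\to0$ weakly. As
also $W\psi_k\to0$, we obtain
\[
  W_kW_k^*\to WW^*+(\cdot,f)f\le I
\]
in norm. Hence $\|W_k\|\le1+o(1)$ and $\|W_k^*g\|\to1$. The embedding
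$H^1_0(\Omega)\subset\cH$ is compact, so $X_k\to0$ in the norm of operators
from $H^1_0(\Omega)$ to $\cK$. The ranges of all $W_k$ lie in one spectrally
bounded subspace. Therefore the second inequality in \eqref{eq:class} holds for
$W_k$ when $k$ is large.

\emph{Step 3: density of the second set.}
Let $D=I-W^*W$ and
\[
  \ft[v,w]=\fs[v,w]-\bigl((H-b)Wv,Ww\bigr),\qquad v,w\in H^1_0(\Omega).
\]
By \eqref{eq:class}, $(D\cdot,\cdot)$ is an equivalent scalar product on $\cH$,
and $\ft$ is an equivalent scalar product on $H^1_0(\Omega)$. By compactness of
the embedding there is a basis $(\chi_j)$ of $\cH$, orthonormal for
$(D\cdot,\cdot)$, with
\[
  \ft[v,\chi_j]=(\mu_j-b)(Dv,\chi_j),\qquad v\in H^1_0(\Omega),\quad \mu_j>b.
\]
Put $\psi_j=D\chi_j$. Since $W$ is an intertwiner,
$\ft[v,w]=(D(A-b)v,w)$ for $v\in\dom A$. Hence $(Av,\psi_j)=\mu_j(v,\psi_j)$,
that is, $\psi_j\in\ker(A^*-\mu_j)$. Parseval's identity reads
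\begin{equation}\label{eq:parseval}
  (Dv,v)=\sum_j|(v,\psi_j)|^2,\qquad
  \ft[v]=\sum_j(\mu_j-b)|(v,\psi_j)|^2,
\end{equation}
for $v\in\cH$ and $v\in H^1_0(\Omega)$, respectively. Choose $l$ such that
$\|Wu\|^2+\sum_{j\le l}|(u,\psi_j)|^2>(1-\eps)^2$.

Each $\mu_j$ belongs to the essential spectrum of $H$. So we can choose
inductively an orthonormal family
\[
  f_{jk}\in\ran E\bigl([\mu_j-1/k,\mu_j+1/k]\bigr),\qquad j\le l,\quad k\in\NN.
\]
Put $X_k=\sum_{j\le l}X_{f_{jk},\psi_j}$. By \eqref{eq:elem},
\[
  X_k-\sum_{j\le l}(\cdot,\psi_j)f_{jk}\to0,\qquad
  HX_k-\sum_{j\le l}\mu_j(\cdot,\psi_j)f_{jk}\to0
\]
in norm. In particular $X_k\to0$ weakly. The operators $W$ and $HW$ are
compact, so $W^*f_{jk}\to0$ and $(HW)^*f_{jk}\to0$ as $k\to\infty$. It follows
that, in norm,
\begin{align*}
  W_k^*W_k&\to W^*W+\sum_{j\le l}(\cdot,\psi_j)\psi_j,\\
  W_k^*(H-b)W_k&\to W^*(H-b)W+\sum_{j\le l}(\mu_j-b)(\cdot,\psi_j)\psi_j.
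\end{align*}
By \eqref{eq:parseval} the first limit is at most $I$, and the quadratic form
of the second is at most $\fs$. Thus $W_k$ satisfies \eqref{eq:class} with
$1+o(1)$ in place of $\theta$. By the choice of $l$ we have
$\lim\|W_ku\|>1-\eps$. This completes the proof.
\end{proof}

%----------------------------------------------------------------------
\end{document}
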